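# How nonlinear is a *nonlinear-by-switching* system?

Claude

*Autonomous unpublished manuscript*

# (a discussion, with proofs, of the converse to the switching criterion)

**Abstract**: A switched system whose switching instants are prescribed is linear. We prove the converse, in a quantitative form. If a system with $N$ linear modes, switched by *any* rule, is close to *any* linear operator, then it is close to the same system switched at prescribed instants. The loss is a factor of order $N$, and this order is the best possible. The factor involves neither the dimension nor the number of switchings. The degree of nonlinearity is thereby determined, up to such a factor, by an integral over the times at which the actual and the prescribed switchings disagree. For a nearly linear causal sampler the corresponding sharp factor is 2.

The arguments are presented as a conversation among three specialists.

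## 1. Introduction

Gluskin [1] classifies switched and sampling systems by their instants of singularity $\mathbf t^*$: prescribed instants $\mathbf t^*(t)$ give a linear system, and state-dependent instants $\mathbf t^*(\mathbf x)$ a nonlinear one. The second half of this criterion is argued heuristically there, and so is the meaning of "weak nonlinearity". We give the criterion an exact form, and then strengthen it to a two-sided estimate that covers nearly linear systems as well.

The following notations and terms are used. All signals are real.

$J$ – the time axis, $[0,T]$ or $[0,\infty)$; $1_I$ – the indicator of a set $I$;

$|\cdot|$ – the Euclidean norm of a vector, or the induced norm of a matrix; $\|\cdot\|$ – the norm of $L^2(J)$, or the induced operator norm;

$u\in H=L^2(J;\mathbb R^m)$ – the input; $x(t)\in\mathbb R^n$ – the state;

$X$ – the space of locally absolutely continuous $x$ with $x(0)=0$ and $\|x\|_X^2=\|x\|^2+\|\dot x\|^2<\infty$;

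"*mode*" – one of $N$ pairs of bounded measurable matrices $A_q(t),B_q(t)$;

"*schedule*" – a measurable function $\sigma:J\to\{1,\dots,N\}$; a fixed schedule is the $\mathbf t^*(t)$ of [1];

"*law*" – any assignment $u\mapsto\sigma_u$ of schedules to inputs; this includes $\mathbf t^*(\mathbf x)$, and no continuity, causality or dwell time is required;

$\nu,\delta,\mu$ – the distance to linear operators, the distance to prescribed operation, and the switching mismatch, all defined below;

$\mathbb E,\mathbb P$ – expectation and probability; $g_i$ – independent standard Gaussian variables.

## 2. A conversation of a Mathematician (M), a Physicist (P) and an Engineer (E) on nearly linear samplers and switched systems

**P**: Does every state-dependent trigger make a system nonlinear?

**E**: Not literally. Feed two identical uncharged RC branches from one source, and switch a resistor between the two capacitors by any trigger you like. The matrix of the circuit changes, but the response does not, because the bridge is balanced.

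There are sufficient conditions for nonlinearity. The theorem of [2] treats a switching that appears when the input amplitude is raised from zero, and [3-5] add input-driven triggers, a dimensional argument and level-crossing sampling. But I would like to know whether *every* linear system with a signal-dependent trigger is a prescribed system in disguise. Since a measurement only shows approximate linearity, the answer should also survive small errors.

**M**: Begin with a sampler, $f\mapsto f(t^*(f))$, for $f\in C[0,1]$. Without a restriction the answer is negative. Sample $f$ at the first instant when it equals its mean value, and you obtain the linear functional $\int_0^1f\,dt$.

**E**: That trigger knows the future. Mine are *causal*: if $\tilde f=f$ on $[0,t^*(f)]$, then $t^*(\tilde f)=t^*(f)$.

**M**: Then the answer is positive. Call
$$\sup_{f\ne0}\frac{|f(t^*(f))-\ell(f)|}{\|f\|_\infty}$$
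the error of a bounded linear functional $\ell$. Let $\nu_s$ be the infimum of the errors of all such functionals, and $\delta_s$ the infimum over the evaluations $\ell(f)=f(t)$ at a fixed $t$.

**Theorem 1.** *For a causal sampler with $\nu_s<1/2$, we have $\nu_s\le\delta_s\le2\nu_s$. The factor 2 cannot be reduced.*

*Proof.* The first inequality is clear. Let the signed measure $\ell$ have error $\varepsilon<1/2$, and put $t_0=\inf_ft^*(f)$. The case $t_0=1$ is trivial. Otherwise let $p=|\ell|((t_0,1])$.

If $f$ is sampled at $s$, we may continue it arbitrarily after $s$ without changing the sample. Hence, for any positive $Y\ge\max_{[0,s]}|f|$,
$$\Big|f(s)-\int_{[0,s]}f\,d\ell\Big|+Y\,|\ell|((s,1])\le\varepsilon Y. \qquad (1)$$
Taking $s\to t_0$ shows that $p\le\varepsilon$.

Fix $f$ with $\|f\|_\infty\le1$, and put $c=\int_{[0,t_0]}f\,d\ell$. Choose $R>1$ with $(1-2\varepsilon)R>|c|$. After $t_0$, replace $f$ by a ramp of short duration $h$ up to $R$, followed by the constant $R$. The sample $y$ of this signal cannot be $R$, since that would give $R-c-pR\le\varepsilon R$. So it is taken on the ramp, and $y\ge f(t_0)$. By (1) with $Y=\max(1,y)$,
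$$y-(\varepsilon-p)Y\le c+2R\,|\ell|((t_0,t_0+h]).$$
The left side is at least $f(t_0)-(\varepsilon-p)$, both for $y\le1$ and for $y>1$. Letting $h\to0$,
$$f(t_0)\le c-p+\varepsilon\le\ell(f)+\varepsilon .$$
The same holds for $-f$. Thus evaluation at $t_0$ is within $\varepsilon$ of $\ell$, and its error is at most $2\varepsilon$.

For sharpness take $0<\eta_1<\eta_2<1/2$. Sample when $f(t)/f(0)$ first reaches $1+\eta_1$ or $1-\eta_2$, at $t=1$ if this never happens, and at $t=0$ if $f(0)=0$. The functional $(1+(\eta_1-\eta_2)/2)f(0)$ has error $(\eta_1+\eta_2)/2$. Signals that fall quickly from $1$ to $-1$ show that every evaluation has error at least $\eta_2$. Let $\eta_1\to0$. ∎

**E**: Now the state equations. Given a law, let $x=F(u)$ solve
$$\dot x=A_{\sigma_u}x+B_{\sigma_u}u,\qquad x(0)=0, \qquad (2)$$
and let $G_\sigma u$ be the solution when one schedule $\sigma$ is used for all inputs. I measure responses in $X$, because a circuit has capacitor currents as well as capacitor voltages. Put
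$$\nu=\inf_L\sup_{u\ne0}\frac{\|F(u)-Lu\|_X}{\|u\|},\qquad \delta=\inf_\sigma\sup_{u\ne0}\frac{\|F(u)-G_\sigma u\|_X}{\|u\|}, \qquad (3)$$
where $L$ runs over all bounded linear operators $H\to X$. The number $\nu$ is the usual nonlinearity measure of control theory [6,7], taken in these norms.

**P**: Your $L$ may be noncausal and of infinite order, so $\nu$ makes no reference to the structure. In [1] two structural parameters are proposed instead: $\beta$ for the size of the jump of an element, and $\alpha$ for comparing the prescribed and the state-triggered operation.

**E**: Both considerations enter one integral. With $x=F(u)$, define the *mismatch* $\mu$ by
$$\mu^2=\inf_\sigma\sup_{u\neq0}\frac1{\|u\|^2}\int_{\{\sigma_u\ne\sigma\}}\big|(A_{\sigma_u}-A_\sigma)x+(B_{\sigma_u}-B_\sigma)u\big|^2dt. \qquad (4)$$
The integrand contains the jumps, and the domain is the time during which the switch is off schedule. The integral equals $\|\dot x-A_\sigma x-B_\sigma u\|^2$.

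**M**: We need two constants of the modes. Let
$$a=\big(1+\sup_{q,t}|A_q(t)|^2\big)^{1/2}.$$
Let $\gamma$ be the supremum, over schedules, of the gain from $f\in L^2$ to $z\in X$ in $\dot z=A_\sigma z+f$. It is finite on a bounded $J$, and on the half-line if the exponential stability is uniform over schedules. Here is the main result.

**Theorem 2.** *For every law,*
$$\mu\le a(1+C_N)\,\nu,\qquad C_N=\min\{3N^{3/2},\,400N\}. \qquad (5)$$
*If $\gamma<\infty$, then*
$$\nu\le\delta\le\gamma\mu\le\gamma a(1+C_N)\,\nu. \qquad (6)$$
*The order $N$ is the best possible for both $\mu/\nu$ and $\delta/\nu$, even for state-triggered systems with one input, three states, and $a,\gamma$ bounded independently of $N$.*

Of course $\nu\le\delta$. Also $\delta\le\gamma\mu$, since $z=x-G_\sigma u$ satisfies $\dot z=A_\sigma z+(\dot x-A_\sigma x-B_\sigma u)$. The content is in (5).

Assume $\nu<\infty$. Take $\varepsilon>a\nu$ and $L$ with $a\|F(u)-Lu\|_X\le\varepsilon\|u\|$ for all $u$. Write $L'u=d(Lu)/dt$, and introduce the bounded *linear* operators
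$$T_qu=L'u-A_qLu-B_qu .$$
For a schedule $\sigma$, let $T_\sigma u(t)=(T_{\sigma(t)}u)(t)$. With $z=Lu-F(u)$ we have $T_{\sigma_u}u=\dot z-A_{\sigma_u}z$, and hence
$$\big\|\min_q|T_qu|\big\|\le\varepsilon\|u\|\quad\text{for all }u. \qquad (7)$$
I shall deduce from (7) that there is *one* schedule with
$$\|T_\sigma\|\le C_N\,\varepsilon . \qquad (8)$$
Since $\dot x-A_\sigma x-B_\sigma u=T_\sigma u-(\dot z-A_\sigma z)$, this gives (5).

**P**: So a choice made separately for each input must be replaced by a choice made in advance. Is anything like this known?

**M**: For a single instant it is a plank problem. A *plank* is the region between two parallel hyperplanes. Bang's theorem [8] says that *if finitely many planks cover a Euclidean ball, the sum of their widths is at least its diameter*; Ball [9] extended this to normed spaces. Our difficulty is that one input acts at all instants, so choices that are good separately can add up badly. Selector theorems such as those in [10] control such sums, but they start from a bound on the sum over *all* candidates. In (7) only the minimum is bounded. I know of no earlier result that gives (5) or (8).

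For a finite family of inputs $u_i$, put
$$s_q(t)^2=\sum_i|T_qu_i(t)|^2,\qquad U^2=\sum_i\|u_i\|^2,\qquad Z=\sum_ig_iu_i .$$
Then $\mathbb E\|Z\|^2=U^2$, and $T_qZ(t)$ is a centered Gaussian vector with mean square $s_q(t)^2$. A centered Gaussian vector $W$ with covariance eigenvalues $\lambda_i$ and $\sum\lambda_i=s^2>0$ satisfies
$$\mathbb P(|W|\le r)\le\sqrt e\;\mathbb E\,e^{-|W|^2/2r^2}=\sqrt e\prod_i(1+\lambda_i/r^2)^{-1/2}\le\sqrt e\,\frac rs . \qquad (9)$$
The use of such estimates for minima follows [11]. The next lemma is a separation argument of the kind used in factorization theory [12].

**Lemma 1.** *Let $Q(t)$ be nonempty sets of modes, measurable in $t$. Suppose that $\|\min_{q\in Q(t)}s_q\|\le bU$ for every finite family. Then there are measurable $\pi_q(t)\ge0$, with sum 1 and vanishing for $q\notin Q(t)$, such that*
$$\sum_q\int\pi_q|T_qu|^2dt\le b^2\|u\|^2\quad\text{for all }u. \qquad (10)$$

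*Proof.* The admissible $\pi$ form a convex weak\*-compact set in $L^\infty(J)^N$. Let $\varphi_u(\pi)$ be the left side of (10) minus the right side. It is affine and weak\*-continuous in $\pi$.

If the lemma fails, then by compactness finitely many inequalities $\varphi_{u_i}\le0$ are incompatible. Separating the image of $\pi\mapsto(\varphi_{u_i}(\pi))_i$ from the negative orthant gives $\lambda_i\ge0$ with $\sum\lambda_i\varphi_{u_i}(\pi)>0$ for every $\pi$. Now form the $s_q$ for the family $\sqrt{\lambda_i}\,u_i$, and concentrate $\pi(t)$ on the first mode that minimizes $s_q(t)$ in $Q(t)$. By hypothesis the sum is then nonpositive, a contradiction. ∎

This already gives the first value of $C_N$. Let $r_0(t)=\min_qs_q(t)/(\sqrt eN)$. By (9) and the union bound,
$$\mathbb E\min_q|T_qZ(t)|^2\ge\int_0^{r_0}2r(1-r/r_0)\,dr=r_0^2/3 .$$
So (7) yields $\|\min_qs_q\|\le\sqrt{3e}\,N\varepsilon U\le3N\varepsilon U$. Apply Lemma 1 with all modes allowed, and let $\sigma(t)$ be the first mode with the largest $\pi_q(t)$. That weight is at least $1/N$, and therefore
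$$\|T_\sigma\|\le3N^{3/2}\varepsilon. \qquad (11)$$

**E**: Your $\pi_q$ are duty ratios, and you lose $\sqrt N$ by keeping only the largest. I would realize them all, by fast pulse-width modulation.

**M**: That works for the terms $A_qLu$, which are smooth enough to average the modulation. It fails for $B_qu$, since an input can concentrate on the pulses of the worst mode. We must first discard the modes whose direct transmission is far from that of $L'$. For this we have to show that our arbitrary $L'$ *has* a direct transmission. The method is averaging over signs, familiar from operators that commute with an algebra modulo compact ones [13].

Note that for a bounded interval $I$, the operator $1_IL:H\to L^2$ is compact, by the Arzelà–Ascoli theorem.

**Lemma 2.** *There is a bounded measurable matrix $D(t)$ such that, for every $v\in H$ and every bounded interval $I$,*
$$\|1_I(L'-D)v\|\le2\varepsilon\|v\|+2a\|1_ILv\| .$$

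*Proof.* Wherever an input $u$ vanishes, $|L'u|\le\min_q|T_qu|+a|Lu|$. Let $r(t)=\pm1$ be measurable, and put $v_\pm=(v\pm rv)/2$. The function $L'v-rL'(rv)$ equals $2L'v_-$ on $\{r=1\}$, where $v_-=0$. It equals $2L'v_+$ on $\{r=-1\}$, where $v_+=0$. Since $\|v_+\|^2+\|v_-\|^2=\|v\|^2$, (7) gives
$$\|1_I(L'v-rL'(rv))\|\le2\varepsilon\|v\|+2a\|1_ILv\|+2a\|1_IL(rv)\| . \qquad (12)$$

Let $r$ take independent fair signs on the dyadic cells $c$ of length $2^{-j}$. Then $\mathbb E\,rL'(rv)=D_jv$, where $D_j=\sum_c1_cL'1_c$ and $\|D_j\|\le\|L'\|$. A subsequence of the $D_j$ converges in the weak operator topology to some $D$. This limit commutes with the indicators of all dyadic cells, so it is multiplication by a bounded matrix function.

For each $\phi\in H$ we have $\mathbb E\langle rv,\phi\rangle^2\le\|\phi\|^2\max_c\|1_cv\|^2\to0$ as $j\to\infty$. Approximating the compact operator $1_IL$ by operators of finite rank, we get $\mathbb E\|1_IL(rv)\|\to0$. Average (12) and pass to the weak limit. ∎

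Put $\Delta_q=D-B_q$ and $d_q(t)=|\Delta_q(t)|$. Since $T_q-\Delta_q=L'-D-A_qL$,
$$\big\|1_I\max_q|T_qv-\Delta_qv|\big\|\le2\varepsilon\|v\|+3a\|1_ILv\| . \qquad (13)$$

**P**: So a fast ripple on the input is transmitted essentially by the $\Delta_q$, and you can choose it independently at each instant.

**M**: Yes, and this is the main step. We add such a ripple to the Gaussian input, and choose it by Bang's theorem.

**Lemma 3.** *For every finite family of inputs and every nonnegative $\rho\in L^2(J)$, the function $h=\min_q\max(s_q,\rho d_q)$ satisfies*
$$\|h\|\le18N\varepsilon\,(U+3\|\rho\|).$$

*Proof.* Put $w=h/(10N)\in L^2$, and fix $t$ with $h(t)>0$. In the ball $\{\xi\in\mathbb R^m:|\xi|\le\rho\}$ consider the random closed sets
$$\Omega_q=\{\xi:\ |T_qZ(t)+\Delta_q\xi|\le w\}.$$
The set $\Omega_q$ is empty unless $|T_qZ(t)|\le w+\rho d_q$. Projection on the leading left singular vector of $\Delta_q$ shows that $\Omega_q$ lies in a plank of width $2\rho\theta_q$, where $\theta_q=\min(1,w/(\rho d_q))$; we set $\theta_q=1$ if $\rho d_q=0$. Let
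$$\omega_q=\theta_q\,1_{\{|T_qZ(t)|\le w+\rho d_q\}} .$$
If $\rho d_q\ge h$, then $\omega_q\le w/h$. Otherwise $s_q\ge h$, and (9) gives
$$\mathbb E\,\omega_q\le\sqrt e\,\theta_q(w+\rho d_q)/s_q\le2\sqrt e\,w/h .$$
Thus $\mathbb E\sum_q\omega_q\le2\sqrt e/10<1/3$, and $\sum_q\omega_q<1$ with probability at least $2/3$. In that event the $\Omega_q$ do not cover the ball. For $\rho>0$ this is Bang's theorem, and for $\rho=0$ they are all empty.

Now fix the outcome of $Z$, and let $S=\{t:h>0,\ \sum_q\omega_q<1\}$. Fix a dense sequence $(\zeta_j)$ in the unit ball. For $t\in S$ the uncovered set is relatively open, so we can let $\xi(t)$ be the first uncovered point of the form $\rho(t)\zeta_j$. Put $\xi=0$ off $S$. Then $\xi$ is measurable and $|\xi|\le\rho$.

Apply (7) to $Z+r_k\xi$, where $r_k(t)=\operatorname{sign}\sin2\pi kt$. With (13), this gives
$$\big\|1_I\min_q|T_qZ+r_k\Delta_q\xi|\big\|\le\varepsilon(\|Z\|+3\|\rho\|)+3a\|1_IL(r_k\xi)\| .$$
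The last term tends to zero, because $r_k\xi\to0$ weakly. On $S\cap\{r_k=1\}$ the minimum exceeds $w$. Letting $k\to\infty$ and then $I\uparrow J$,
$$\tfrac12\int_Sw^2dt\le\varepsilon^2(\|Z\|+3\|\rho\|)^2 .$$
Taking expectations, $\|w\|^2/3\le\varepsilon^2(U+3\|\rho\|)^2$. Finally, $10\sqrt3<18$. ∎

Put $b=18N\varepsilon$. Lemma 3 with $U=0$ and arbitrary $\rho$ shows that $\min_qd_q\le3b$ almost everywhere. So the sets
$$Q(t)=\{q:\ d_q(t)\le6b\}$$
are nonempty, apart from a null set of instants that we ignore. For any finite family, let $h_0=\min_{q\in Q(t)}s_q$, and choose $\rho=h_0/(6b)$. Then $h\ge h_0$, so Lemma 3 gives $\|h_0\|\le bU+\|h_0\|/2$, that is, $\|h_0\|\le2bU$. By Lemma 1 there are duty ratios *supported in $Q(t)$* with
$$\sum_q\int\pi_q|T_qu|^2dt\le(2b)^2\|u\|^2. \qquad (14)$$

Denote averages with the weights $\pi_q$ by a bar, as in $\bar A=\sum_q\pi_qA_q$. Then
$$T_q=\bar T+(\Delta_q-\bar\Delta)+K_q,\qquad K_q=(\bar A-A_q)L. \qquad (15)$$
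Here $\|\bar T\|\le2b$ by (14) and convexity, and $|\Delta_q-\bar\Delta|\le12b$ for $q\in Q(t)$. A variance does not exceed the mean square. Applying this to $T_qu$ and to $\Delta_qu$, we get
$$\Big(\sum_q\int\pi_q|K_qu|^2dt\Big)^{1/2}\le(2b+6b)\|u\|. \qquad (16)$$
Now you may use your modulator.

**E**: I compare a sawtooth with known reference levels. Let $\sigma_k(t)=q$ when the fractional part of $kt$ lies in
$$[\,\pi_1+\dots+\pi_{q-1},\ \pi_1+\dots+\pi_q\,).$$
This is a prescribed schedule with values in $Q(t)$. As $k\to\infty$, $1_{\{\sigma_k=q\}}\to\pi_q$ weak\*. For reference levels taking finitely many values this is periodic averaging, and general levels are squeezed between such ones. It is the usual chattering construction [14].

**M**: Divide $J$ into intervals $I_1,I_2,\dots$ of length at most 1. Each $1_{I_j}K_q$ is compact, so the functions $|K_qu|^2$ with $\|u\|\le1$ form a relatively compact set in $L^1(I_j)$. Your convergence is uniform on such sets. We can therefore choose $k=k_j$ with
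$$\Big|\sum_q\int_{I_j}(1_{\{\sigma_k=q\}}-\pi_q)|K_qu|^2dt\Big|\le2^{-j}\varepsilon^2\|u\|^2\quad\text{for all }u .$$
Let $\sigma=\sigma_{k_j}$ on $I_j$. By (16), $\|K_\sigma\|\le8b+\varepsilon$. By (15),
$$\|T_\sigma\|\le2b+12b+8b+\varepsilon\le400N\varepsilon .$$
Together with (11), this proves (8), and so (5) and (6).

**P**: Why should the factor grow with $N$ at all?

**E**: A trigger with many positions can always pick one that transmits almost nothing. On $[0,\infty)$, take
$$\dot x_1=-x_1+u,\qquad\dot x_2=-2x_2+u,\qquad\dot x_3=-x_3+y_q,$$
$$y_q=x_1\cos\frac{\pi q}N+x_2\sin\frac{\pi q}N ,$$
and let the comparators select the first $q$ with the smallest $|y_q|$. The constants $a$ and $\gamma$ are bounded independently of $N$.

Integration by parts gives $\|x_3\|_X=\|\dot x_3+x_3\|$. Also $\|x_1\|\le\|u\|$, $\|x_2\|\le\|u\|/2$, and $\min_q|y_q|\le|(x_1,x_2)|\sin(\pi/2N)$. Hence $\|x_3\|_X\le2\|u\|/N$, and the linear model $(x_1,x_2,0)$ shows that $\nu\le2/N$.

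Now apply the two unit inputs $1_{[0,1]}$ and $1_{[1,2]}$. For $t\in[2,3]$ the first gives a vector $(x_1,x_2)$ with positive components, and the second gives $(ex_1,e^2x_2)$. These vectors are linearly independent. By compactness there is an absolute constant $c>0$ such that the squares of their projections on any unit vector sum to at least $2c^2$, throughout $[2,3]$. So for every schedule, one of the two inputs has $\|y_\sigma\|\ge c$. It follows that $\mu$ and $\delta$ are at least $c-2/N$, while $\nu\le2/N$.

**M**: This completes the proof of Theorem 2. ∎

**P**: Could the derivative be left out of the norm?

**M**: No, not even for two modes. Take $\dot x=-x\pm u$ on $[0,\infty)$. Every schedule has gain 1 from $L^2$ to $L^2$. Fix a small $\eta>0$ and put $V(t)=\int_0^te^s|u(s)|ds$. While $(1+\eta)^j\le V<(1+\eta)^{j+1}$, with $j\in\mathbb Z$, choose the sign so that $\pm u=(-1)^j|u|$. This law is causal.

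Then $e^tx(t)$ is the integral over $(0,V(t))$ of a function equal to $+1$ and $-1$ on alternate cells of increasing length. Its modulus is at most the length of the current cell, hence at most $\eta V(t)$. Thus $\|x\|\le\eta\|u\|$. In this weaker norm the system is within $\eta$ of the zero operator, and at least $1-\eta$ from every prescribed system.

**E**: Let us return to my first question. Your schedule is only measurable. If the system is exactly linear, can I obtain one that my circuit really produces?

**M**: Yes.

**Corollary 1.** *Let $\gamma<\infty$. The system (2) is linear if and only if $F=G_\sigma$ for some schedule $\sigma$. One can then take $\sigma=\sigma_{u_0}$ for a suitable input $u_0$.*

*Proof.* If $F$ is linear, it is bounded because $\gamma<\infty$. Take $L=F$, so that $T_{\sigma_u}u=0$ for all $u$. Let $(\phi_j)$ be an orthonormal basis of $H$, and $Z=\sum_j2^{-j}g_j\phi_j$. By (9) and Fubini's theorem, almost every outcome $u_0$ of $Z$ has the following property. For almost all $t$ and all $q$, $T_qu_0(t)=0$ only if $T_q\phi_j(t)=0$ for every $j$. So $\sigma=\sigma_{u_0}$ satisfies $T_\sigma=0$, which means $F=G_\sigma$. The other direction is clear. ∎

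Thus you can record the switching instants of one experiment and replay them for all inputs. If your law switches finitely often on bounded intervals, so does the recording.

**P**: Many state-triggered circuits contain no clock. Why should one appear in their approximation?

**M**: It can be removed.

**Corollary 2.** *Let $J=[0,\infty)$, let the modes be constant, and let $F$ commute with time delays. Then there is a single mode $q$ such that, with $x=F(u)$,*
$$\|\dot x-A_qx-B_qu\|\le\sqrt N\,a(1+C_N)\,\nu\,\|u\|\quad\text{for all }u\ne0.$$

*Proof.* Assume $\nu<\infty$. Let $\mu'>\mu$, and take a schedule $\sigma$ with mismatch at most $\mu'$. Write $R_q=\dot x-A_qx-B_qu$. Delaying $u$ by $\tau$ gives
$$\int|R_{\sigma(t+\tau)}(t)|^2dt\le\mu'^2\|u\|^2 .$$
Along a subsequence of integers $k$, the fraction of $[0,k]$ on which $\sigma=q$ tends to some $p_q$ for each $q$. The same limit holds on $[t,t+k]$ for every $t$. Averaging over $\tau\in[0,k]$ and using Fatou's lemma, $\sum_qp_q\|R_q\|^2\le\mu'^2\|u\|^2$. Some $p_q$ is at least $1/N$, and this $q$ does not depend on $u$. As there are finitely many modes, we may let $\mu'\downarrow\mu$ and use (5). ∎

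**E**: One more worry. A circuit with $K$ two-position switches has $2^K$ modes.

**M**: If the switches act on separate equations, $K$ disappears from the estimate.

**Corollary 3.** *Let the rows of (2) be divided into $K$ groups, each with its own $N$-position switch. Every row may involve all states and inputs. Then (5) and (6) hold with $C_N=3N^{3/2}$ for every $K$, where $a$, $\gamma$ and the schedules refer to all combinations of positions.*

*Proof.* Let $T^j_q$ be the $j$-th group of rows of the residual operator when switch $j$ is in position $q$. The derivation of (7) gives $\sum_j\int\min_q|T^j_qu|^2dt\le\varepsilon^2\|u\|^2$. This is (7) on $K$ disjoint copies of $J$. Lemma 1 and the proof of (11) use only the measure on the time axis, and so apply unchanged. ∎

## 3. Conclusions

A dependence of $\mathbf t^*$ on the signal makes a stable system (2) nonlinear exactly when no fixed schedule reproduces its responses. This statement is robust: the distance to all linear operators, the distance to prescribed switching, and the mismatch integral (4) are equivalent measures. For bounded $a$ and $\gamma$, the worst ratio between them has order $N$. "Weak nonlinearity" thus has a structural meaning, namely that one schedule makes the mismatch small for every input.

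The results concern zero initial states, with the state continuous at the switchings, and the norm must include $\dot x$. The constant 400 has not been optimized. For many separate switches, the best order lies between $N$ and $N^{3/2}$, and it is not determined here.

**References:**

[1] E. Gluskin, "The nonlinear-by-switching systems (a heuristic discussion of some basic singular systems)", arXiv:0801.3652.

[2] E. Gluskin, "A small theorem on the nonlinearity of switched systems", AEU - Int. Journal of Electronics and Communications (2008), pp. 260-265.

[3] E. Gluskin, "Switched systems and the logical foundation of circuit theory", arXiv:0812.2930.

[4] E. Gluskin, "An application of physical units (dimensional) analysis to the consideration of nonlinearity in electrical switched circuits", arXiv:1008.2825.

[5] E. Gluskin, "Nonlinear sampling and Lebesgue's integral sums", arXiv:1009.1080.

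[6] C.A. Desoer and Y.-T. Wang, "Foundations of feedback theory for nonlinear dynamical systems", IEEE Transactions on Circuits and Systems, vol. 27 (1980), pp. 104-123.

[7] T. Schweickhardt and F. Allgöwer, "On system gains, nonlinearity measures, and linear models for nonlinear systems", IEEE Transactions on Automatic Control, vol. 54 (2009), pp. 62-78.

[8] T. Bang, "A solution of the 'plank problem'", Proc. Amer. Math. Soc., vol. 2 (1951), pp. 990-993.

[9] K. Ball, "The plank problem for symmetric bodies", Inventiones Mathematicae, vol. 104 (1991), pp. 535-543.

[10] M. Bownik, "Selector form of Weaver's conjecture, Feichtinger's conjecture, and frame sparsification", arXiv:2405.18235.

[11] Y. Gordon, A.E. Litvak, C. Schütt and E. Werner, "On the minimum of several random variables", Proc. Amer. Math. Soc., vol. 134 (2006), pp. 3665-3675.

[12] B. Maurey, "*Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*", Astérisque, no. 11, 1974.

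[13] B.E. Johnson and S.K. Parrott, "Operators commuting with a von Neumann algebra modulo the set of compact operators", Journal of Functional Analysis, vol. 11 (1972), pp. 39-61.

[14] J. Warga, "*Optimal Control of Differential and Functional Equations*", Academic Press, New York, 1972.
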